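# Rotor-Routing Makes Perfect Matchings a Torsor for the Kasteleyn Cokernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer a question and prove a conjecture of Kuperberg relating the perfect matchings of a planar graph to the cokernel of its Kasteleyn matrix.

We first define rotor-routing on the perfect matchings of an arbitrary plane bipartite graph and show that it generates a free transitive action of the Kasteleyn cokernel. The sandpile torsor on the spanning trees of a plane graph is a special case. We then show that every bijection between matchings and the cokernel that is given by a local linear rule comes from rotor-routing.

For non-bipartite plane graphs, symmetry can rule out a natural free transitive action of any group. Here we construct the substitute that Kuperberg conjectured: a canonical irreducible action of the twisted group algebra of the cokernel on the vector space spanned by the matchings.

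## 1. Introduction

Let $G$ be a planar bipartite graph whose set $\mathcal P(G)$ of perfect matchings is nonempty. Kasteleyn's method [13] puts signs on the edges so that the signed biadjacency matrix $K$ satisfies $|\det K|=|\mathcal P(G)|$. Thus the finite abelian group $\operatorname{coker}K$, called the *Kasteleyn cokernel*, has one element for each perfect matching. The determinant calculation does not suggest any correspondence between the two sets.

The analogous coincidence for spanning trees is well understood. Holroyd et al. used *rotor-routing* to make the spanning trees of a ribbon graph a torsor for its sandpile group [12]. On a plane graph, Chan, Church, and Grochow showed that this action does not depend on the sink [6], and Baker and Wang identified it with the Bernardi action [4]. Ganguly and McDonough proved that it and three variants are the only actions consistent with deletion and contraction [10, Theorems 4.6 and 5.4]. There are related torsors for regular matroids [2, 7] and for quasi-trees [3].

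By Temperley's bijection [15], the spanning trees of a plane graph are the perfect matchings of a special bipartite graph, whose Kasteleyn cokernel is the sandpile group. The planar theory therefore treats one case of an older problem.

**Question 1.1** ([16, Question 1]). *Are the Kasteleyn cokernel and the set of perfect matchings related by a natural bijection, or by an algebraic generalization of one?*

If $G$ is not bipartite, its matchings are counted by the Pfaffian of a skew-symmetric Kasteleyn matrix $A$, so $\operatorname{coker}A$ has order $|\mathcal P(G)|^2$. This group carries an alternating pairing, which defines a twisted group algebra $D$. Kuperberg proposed the following answer to his question.

**Conjecture 1.2** ([17, Conjecture 10]). *Let $A$ be a Kasteleyn matrix of a planar graph $G$ with $\mathcal P(G)\neq\emptyset$. Then $D$ acts naturally on $\mathbb C[\mathcal P(G)]$. The action may depend on the embedding of $G$.*

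The closest earlier result is due to Taylor, who constructed a torsor for the bipartite graphs that arise from Temperley's bijection [20]. A general planar graph has no underlying spanning tree model, so a different construction is needed. We take *natural* to mean that the construction uses only the Kasteleyn signs and the embedding, and hence commutes with isomorphisms that preserve them. Example 6.2 shows that the signs cannot be omitted.

**We prove three main theorems.**

- Theorem 4.1 shows that a local rotor-routing rule gives a free transitive action of $\operatorname{coker}K$ on $\mathcal P(G)$ for every plane bipartite graph. In particular, it applies to the domino or lozenge tilings of any tileable region.
- Theorem 5.2 shows that rotor-routing accounts for every bijection given by a local linear rule.
- Theorem 6.4 proves Conjecture 1.2 for all planar graphs.

In Theorems 4.1 and 6.4, planarity is needed only to supply the signs. Both hold for every Pfaffian ribbon graph.

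Several of our tools come from elsewhere. Lemma 3.2 rests on the fundamental formula of Fox's free differential calculus [9]. Its topological counterpart is the computation of the Euler characteristic of Heegaard Floer homology in each $\mathrm{Spin}^c$ structure [19], and Greene and Levine related Heegaard diagrams without cancellation to Pfaffian graphs [11]. Recording rotors by partial sums is standard for spanning trees (see [21]). Section 6 uses Mumford's theta groups [18] and a deformation in the style of Witten [22].

Section 2 gives definitions and the algorithm. Section 3 constructs an explicit bijection from $\mathcal P(G)$ to $\operatorname{coker}K$, and Section 4 shows that it turns rotor-routing into addition. Section 5 proves uniqueness. Section 6 treats non-bipartite graphs.

## 2. Background and Definitions

### 2.1. Kasteleyn Cokernels and Ribbon Graphs

All graphs are finite and loopless, and parallel edges are allowed. The graph $G$ is always assumed to have a perfect matching. A *ribbon structure* is a cyclic order of the edges at each vertex. A plane graph carries the counterclockwise ribbon structure.

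Suppose that $G$ is bipartite, with white vertices $W$ and black vertices $B$. Write $b(e)$ for the black endpoint of an edge $e$, and regard vertices as basis vectors of $\mathbb Z^W$ and $\mathbb Z^B$. A *signing* $\kappa:E(G)\to\{\pm1\}$ defines a map
$$K:\mathbb Z^W\to\mathbb Z^B,\qquad Kw=\sum_{e\ni w}\kappa(e)\,b(e).$$
After ordering $W$ and $B$, we have $\det K=\sum_{M\in\mathcal P(G)}\operatorname{sgn}(M)$. Here $\operatorname{sgn}(M)$ is the sign of the permutation given by $M$, multiplied by $\prod_{e\in M}\kappa(e)$.

**Definition 2.1.** A signing is *Pfaffian* if $\operatorname{sgn}(M)$ does not depend on $M$, or equivalently if $|\det K|=|\mathcal P(G)|$. Its *Kasteleyn cokernel* is $\operatorname{coker}K=\mathbb Z^B/K\mathbb Z^W$. We write $[y]$ for the class of $y\in\mathbb Z^B$.

Now let $G$ be any graph, with vertex set $V$. Given an orientation, let $A_{uv}$ be the number of edges $u\to v$ minus the number of edges $v\to u$. The orientation is *Pfaffian* if all perfect matchings contribute to $\operatorname{Pf}A$ with the same sign. A signing of a bipartite graph corresponds to the orientation in which exactly the positive edges point from white to black. Every planar graph has a Pfaffian orientation [13].

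For a Pfaffian orientation, $\langle\xi,\eta\rangle=\eta^{T}A^{-1}\xi \bmod 1$ is a nondegenerate alternating pairing on $\operatorname{coker}A$.

**Definition 2.2.** A *Heisenberg action* is a family of unitary operators $U_\xi$, indexed by $\xi\in\operatorname{coker}A$ and each specified up to a phase, such that $U_\xi U_\eta$ is a multiple of $U_{\xi+\eta}$ and
$$U_\xi U_\eta=e^{2\pi i\langle\xi,\eta\rangle}\,U_\eta U_\xi .$$

Up to rescaling the generators, this is an action of the twisted group algebra $D$. The opposite sign convention for the pairing is obtained by complex conjugation. By nondegeneracy, $D$ is a full matrix algebra of size $|\mathcal P(G)|$. Hence a Heisenberg action on $\mathbb C[\mathcal P(G)]$ is irreducible, and the $U_\xi$ form a basis of the endomorphisms of this space.

### 2.2. Rotor-Routing on Perfect Matchings

Until Section 6, $G$ is a bipartite ribbon graph with a Pfaffian signing $\kappa$. Only the cyclic orders at white vertices will be used. A *rotor configuration* $\rho$ assigns an incident edge $\rho(w)$ to each $w\in W$, and we say that this rotor *points at* $b(\rho(w))$. The perfect matchings are the configurations with exactly one rotor pointing at each black vertex.

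> **Algorithm 1** (Rotor-routing on a perfect matching)
>
> **Input:** A matching $M\in\mathcal P(G)$ and a vertex $b\in B$.
>
> **Output:** A matching $R_b(M)\in\mathcal P(G)$.
>
> Set $\rho=M$ and $\varepsilon=+1$, and let $w$ be the partner of $b$. Repeat the following steps.
>
> 1. Let $e=\rho(w)$. Turn this rotor by one position, forward if $\varepsilon\kappa(e)=+1$ and backward otherwise. Call its new edge $e'$, and replace $\varepsilon$ with $-\varepsilon\kappa(e)\kappa(e')$.
> 2. If $b(e')=b$, return $\rho$.
> 3. Otherwise, replace $w$ with the other white vertex whose rotor points at $b(e')$.

Each rotor that turns displaces another, until one of them fills the vacancy at $b$. For lozenge tilings of a simply connected region, all signs can be taken positive, and the turns simply alternate between counterclockwise and clockwise. We prove in Theorem 4.1 that the algorithm terminates.

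**Example 2.3.** Take the $2\times3$ grid with top row $w_1,b_1,w_2$ and bottom row $b_2,w_3,b_3$. Let $w_3b_1$ be the only negative edge. The cokernel is $\mathbb Z/3$, with $[b_2]=[b_3]=-[b_1]$. Let $M_i$ be the matching that contains $w_3b_i$. Then $R_{b_1}$ acts by $M_1\mapsto M_3\mapsto M_2\mapsto M_1$, and $R_{b_2}$ is its inverse.

## 3. The Position of a Perfect Matching

List the edges at a white vertex $w$ in cyclic order as $e_1,\dots,e_d$, starting anywhere. The partial sums
$$s_j=\sum_{i\le j}\kappa(e_i)\,b(e_i)$$
form a lattice path from $s_0=0$ to $s_d=Kw$. We associate $e_j$ with the segment from $s_{j-1}$ to $s_j$. Let $m(e_j)$ be its midpoint, and let $a(e_j)=m(e_j)-\frac12b(e_j)\in\mathbb Z^B$ be its lower endpoint.

**Definition 3.1.** The *position* of $M\in\mathcal P(G)$ is
$$\operatorname{pos}(M)=\Big[\sum_{e\in M}a(e)\Big]\in\operatorname{coker}K .$$

If $e'$ follows $e$ in the cyclic order at $w$, then
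$$m(e')-m(e)\equiv\tfrac12\kappa(e)b(e)+\tfrac12\kappa(e')b(e')\pmod{K\mathbb Z^W}.\tag{1}$$
This includes the case $e=e_d$ and $e'=e_1$. It follows that a different choice of starting edges changes $\operatorname{pos}$ by a constant.

**Lemma 3.2.** *Let $M_0$ be a matching, possibly empty, whose set of black endpoints is $B_0$. Let $\zeta$ be a nontrivial character of $\operatorname{coker}K$ with $\zeta(b)=1$ for all $b\in B_0$. Then*
$$\sum_{M\in\mathcal P(G),\;M\supseteq M_0}\zeta(\operatorname{pos}(M))=0 .$$

*Proof.* Define a $B\times W$ matrix by $F_{bw}=\sum_e\kappa(e)\zeta(a(e))$, where $e$ runs over the edges joining $b$ and $w$. For either sign of $e_j$, we have
$$\kappa(e_j)\,\zeta(a(e_j))\,\big(\zeta(b(e_j))-1\big)=\zeta(s_j)-\zeta(s_{j-1}).$$
Summing over the edges at $w$ gives
$$\sum_{b\in B}(\zeta(b)-1)F_{bw}=\zeta(Kw)-1=0 .$$
The vector $(\zeta(b)-1)_{b\in B}$ is nonzero and vanishes on $B_0$. Therefore, deleting the rows and columns of the vertices covered by $M_0$ leaves a singular square matrix.

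The terms of its determinant correspond to the perfect matchings $M\supseteq M_0$. Up to a common nonzero factor, the term of $M$ is $\operatorname{sgn}(M)\zeta(\operatorname{pos}(M))$. The lemma follows because $\operatorname{sgn}(M)$ is constant. ∎

**Theorem 3.3.** *The map $\operatorname{pos}:\mathcal P(G)\to\operatorname{coker}K$ is a bijection.*

*Proof.* By Lemma 3.2 with $M_0=\emptyset$, every nontrivial Fourier coefficient of the function $y\mapsto|\operatorname{pos}^{-1}(y)|$ vanishes. Thus all fibers have the same size. This size is $1$, since $|\mathcal P(G)|=|\operatorname{coker}K|$. ∎

The theorem has a geometric form, which we will not need later. Allow the $\kappa(e)$ to be arbitrary nonzero real numbers, and let $\operatorname{sgn}(M)$ be the sign of the term of $M$ in $\det K$. The Minkowski sum of the segments of the edges of $M$ is an axis-parallel box $Q_M\subset\mathbb R^B$.

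**Proposition 3.4.** *If $\det K\ne0$, then almost everywhere*
$$\sum_{M\in\mathcal P(G)}\ \sum_{z\in\mathbb Z^W}\operatorname{sgn}(M)\,\mathbf 1_{Q_M+Kz}=\operatorname{sgn}(\det K).$$
*In particular, if $\operatorname{sgn}(M)$ is constant, these boxes tile $\mathbb R^B$.*

*Proof.* For $\xi$ in the lattice dual to $K\mathbb Z^W$, let $F_{bw}(\xi)=\int e^{2\pi i\xi\cdot y}\,dy_b$, integrated along the path of $w$. Expanding the determinant gives
$$\det F(\xi)=\sum_M\operatorname{sgn}(M)\int_{Q_M}e^{2\pi i\xi\cdot y}\,dy.$$
So the Fourier coefficients of the periodic function in the statement are the numbers $\det F(\xi)/|\det K|$. We have $F(0)=K$. For $\xi\neq0$, the matrix $F(\xi)$ is singular, because $\sum_b2\pi i\,\xi_bF_{bw}(\xi)=e^{2\pi i\xi\cdot Kw}-1=0$. ∎

The $2\times2$ case includes the Pythagorean tiling by squares of two sizes. Proposition 3.4 does for the Leibniz expansion what the signed tilings of Doolittle and McDonough [8] do for the two-block Laplace expansion.

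## 4. Rotor-Routing is Free and Transitive

**Theorem 4.1.** *Let $G$ be a bipartite ribbon graph with a Pfaffian signing. Algorithm 1 always terminates, and*
$$\operatorname{pos}(R_b(M))=\operatorname{pos}(M)+[b].$$
*Consequently, the maps $R_b$ are commuting permutations, and $[b]\mapsto R_b$ defines a free transitive action of $\operatorname{coker}K$ on $\mathcal P(G)$.*

*Proof.* We describe a run of the algorithm as a path that alternates between two involutions, and then find a quantity that is constant along the path.

Fix $b$. A *state* is a triple $(\rho,w,\varepsilon)$, with $w\in W$ and $\varepsilon=\pm1$, in which the rotors other than $\rho(w)$ point at the vertices of $B\setminus\{b\}$, one each. A state is *terminal* if $\rho(w)$ points at $b$. Terminal states correspond to pairs $(M,\varepsilon)$ with $M\in\mathcal P(G)$.

Step 1 defines a map on states, which we call *turning*. If it moves a rotor from $e$ to $e'$ in the direction $\delta=\varepsilon\kappa(e)$, then the new sign $\varepsilon'$ satisfies $\varepsilon'\kappa(e')=-\delta$. A second turn therefore restores the rotor and the sign, so turning is an involution. It has no fixed points, since $e'=e$ forces $\varepsilon'=-\varepsilon$. Step 3, which we call *passing*, is an involution without fixed points on the nonterminal states.

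Join each state to its images under turning and passing. In the resulting finite graph, terminal states have degree $1$ and all other states have degree $2$. The algorithm follows the path that starts at $(M,+1)$. It must stop at a terminal state $(M',\varepsilon^*)\neq(M,+1)$.

Now consider
$$I(\rho,w,\varepsilon)=\sum_{v\in W}m(\rho(v))+\tfrac12\varepsilon\,b(\rho(w))\ \in\ \mathbb R^B/K\mathbb Z^W .$$
Passing does not change $I$. By (1), turning changes the first sum by
$$\tfrac12\delta\kappa(e)b(e)+\tfrac12\delta\kappa(e')b(e')=\tfrac12\varepsilon b(e)-\tfrac12\varepsilon'b(e'),$$
which cancels the change in the last term. Comparing the two ends of the path gives
$$\operatorname{pos}(M')-\operatorname{pos}(M)=\tfrac{1-\varepsilon^*}{2}\,[b].$$
If $\varepsilon^*=+1$, then $M'=M$ by Theorem 3.3, and the two ends coincide. This is impossible, so $\varepsilon^*=-1$ and the formula holds. The remaining assertions follow from Theorem 3.3. ∎

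Algorithm 1 does not refer to starting edges, so the action is natural. This answers Question 1.1 for bipartite graphs. It also gives an explicit solution of Conjecture 1.2 in that case, where $\operatorname{coker}A=\operatorname{coker}K\oplus\operatorname{coker}K^T$.

**Corollary 4.2.** *For $b\in B$ and $w\in W$, the operators*
$$U_bM=R_b(M),\qquad U_wM=e^{2\pi i(K^{-1}\operatorname{pos}(M))_w}\,M$$
*generate a natural Heisenberg action on $\mathbb C[\mathcal P(G)]$.*

*Proof.* Under $\operatorname{pos}$, the $U_b$ generate the translations of $\operatorname{coker}K$, and the $U_w$ generate the multiplications by its characters. We have $U_bU_w=e^{-2\pi i(K^{-1})_{wb}}U_wU_b$ and $\langle b,w\rangle=-(K^{-1})_{wb}$. Adding a constant to $\operatorname{pos}$ changes each $U_w$ only by a phase. ∎

The orbits of rotor-routing reproduce the local statistics of a uniformly random matching exactly.

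**Corollary 4.3.** *Let $M_0$ be a matching whose set of black endpoints is $B_0$. In every orbit of the group generated by $\{R_b: b\in B_0\}$, the proportion of matchings that contain $M_0$ is the same as in $\mathcal P(G)$.*

*Proof.* The orbits all have the same size, and $\operatorname{pos}$ identifies them with the elements of $\operatorname{coker}K/\langle [b]:b\in B_0\rangle$. By Lemma 3.2 and Fourier inversion on this quotient, each orbit contains the same number of extensions of $M_0$. ∎

We finish this section by recovering the actions classified in [10]. Let $H$ be a 2-connected plane graph with at least two edges. Direct its edges arbitrarily, and choose a vertex $o$ on the outer face.

The *Temperley graph* $G$ has the edges of $H$ as its black vertices. Its white vertices are the bounded faces of $H$ and the vertices other than $o$, and adjacency is incidence. Its perfect matchings correspond to the spanning trees of $H$, with each vertex matched to its first edge toward $o$ [15].

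Fix $\lambda,\mu\in\{\pm1\}$. Give a vertex–edge incidence the sign $\lambda$ if the edge leaves the vertex, and $-\lambda$ otherwise. Give a face–edge incidence the sign $\mu$ if the edge runs clockwise around the face, and $-\mu$ otherwise. The columns of $K$ generate the cut and cycle lattices of $H$. Sending an edge to $[\text{tail}-\text{head}]$ therefore identifies $\operatorname{coker}K$ with the sandpile group $\operatorname{Pic}^0(H)$ [1]. In particular, the signing is Pfaffian.

**Proposition 4.4.** *For $\lambda=\mu=1$, Theorem 4.1 gives the usual rotor-routing action of $\operatorname{Pic}^0(H)$ on spanning trees. The other three choices of signs give its inverse, its clockwise version, and the inverse of its clockwise version.*

*Proof.* At a vertex $c\ne o$ of $H$, list the edges counterclockwise, and call their other endpoints $c_1,c_2,\dots$. Give the incidence between $c$ and its $j$th edge the weight $\sum_{i\le j}[c-c_i]$. Give face–edge incidences the weight $0$, and let $\psi(M)$ be the total weight of $M$.

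In the usual algorithm, a step of the chip from $c$ to $c'$ adds $[c-c']$ to the total weight of the rotors. Routing a chip from $c$ to $o$ thus adds $[c-o]$. It suffices to show that $\operatorname{pos}-\psi$ is constant.

Both functions are sums over the edges of $M$. The difference of two matchings is an integer combination of the alternating boundaries of bounded faces of $G$. Each such face is a quadrilateral $c,g,\varphi,f$, where the edge $f$ follows the edge $g$ at $c$, and $\varphi$ is the face of $H$ between them. Its alternating boundary is $cf-cg+\varphi g-\varphi f$.

Let $\vec f$ and $\vec g$ be the classes of these two edges when directed away from $c$. The value of $\psi$ on the boundary is $\vec f$. Since $g$ follows $f$ around $\varphi$, equation (1) shows that the value of $\operatorname{pos}$ is
$$\tfrac{\lambda+\mu}{2}\,\vec f+\tfrac{\lambda-\mu}{2}\,\vec g .$$
This is $\vec f$ when $\lambda=\mu=1$. The other signs give $-\vec f$, $-\vec g$, and $\vec g$. These are the values for $-\psi$, the clockwise version of $\psi$, and the negative of that version. ∎

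## 5. Uniqueness of Local Bijections

The contribution of a white vertex to $\operatorname{pos}$ is a combination of its neighbors, with coefficients that do not depend on the rest of the graph. In this section, we classify the bijections of this form.

List the edges at each white vertex of a signed plane graph counterclockwise as $e_1,\dots,e_d$. The *type* of the vertex is the vector $\boldsymbol\kappa=(\kappa_1,\dots,\kappa_d)$ of their signs.

**Definition 5.1.** A *local rule* $\alpha$ assigns a $d\times d$ integer matrix $(\alpha_{ij})$ to each type of length $d$. It defines
$$\alpha(e_i)=\sum_j\alpha_{ij}\,b(e_j),\qquad \operatorname{pos}_\alpha(M)=\Big[\sum_{e\in M}\alpha(e)\Big].$$
The rule is *bijective* if $\operatorname{pos}_\alpha$ is a bijection for every plane bipartite graph, every Pfaffian signing, and every choice of starting edges.

Theorem 3.3 holds for any ribbon structure, so every choice of a cyclic order for each type gives a bijective rule. Up to an additive constant, these are the only bijections.

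**Theorem 5.2.** *Let $\alpha$ be a bijective local rule. For each type, one can choose a cyclic order of its indices so that, on every graph, $\operatorname{pos}_\alpha$ differs by a constant from the position map for these cyclic orders. Hence the action defined by $\alpha$ is rotor-routing for these orders.*

*Proof.* We build test graphs with cyclic cokernels out of two types of vertices. We determine how $\alpha$ behaves on these two types, and then use them to probe an arbitrary type.

**Step 1: Test graphs.** A *gadget* is a plane tree with a black root and an integer *value*, built by the following rules.

- A single black vertex, called a *leaf*, is a gadget of value $1$.
- Given gadgets $\Gamma_1,\Gamma_2$ of values $k,l>0$, add a white vertex of type $(+,+,-)$. Join its first two edges to their roots and its third edge to a new root. The value is $k+l$.
- Given a gadget $\Gamma_1$ of value $k>0$, add a white vertex of type $(+,+)$. Join its first edge to the old root and its second edge to a new root. The value is $-k$.

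A gadget of value $\pm k$ has $k$ leaves. Each black vertex receives the value of the subgadget rooted at it.

Fix a type $\boldsymbol\kappa$ and gadgets $\Gamma_i$ of values $\kappa_ik_i$, where $k_i>0$. Join a central white vertex of type $\boldsymbol\kappa$ to their roots by edges $e_1,\dots,e_d$. Then identify all leaves to a single vertex $h$. The result is a plane graph.

Let $N=\sum k_i$. The graph has $N$ perfect matchings, one for each path from the center to a leaf. White vertices on the path are matched toward the leaf, and all others are matched toward the center.

In the cokernel, the gadget relations say that each black vertex equals its value times $[h]$. The central relation says that $N[h]=0$. Thus the cokernel is $\mathbb Z/N$, and the signing is Pfaffian.

Replace black vertices by their values, so that each $\alpha(e)$ becomes an integer. For a path from the root of a gadget $\Gamma$ to a leaf, sum
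$$\alpha(\text{edge toward the leaf})-\alpha(\text{edge toward the root})$$
over its white vertices. Let $Z_\Gamma(x)$ be the Laurent polynomial with one monomial for each path, having this sum as its exponent. There are integers $p,q,p',q',r$, depending only on $\alpha$, such that the three constructions give respectively
$$Z_\Gamma=1,\qquad Z_\Gamma=x^{pk+ql}Z_{\Gamma_1}+x^{p'k+q'l}Z_{\Gamma_2},\qquad Z_\Gamma=x^{rk}Z_{\Gamma_1}.\tag{2}$$
Bijectivity says that the $N$ exponents in $\sum_ix^{\alpha(e_i)}Z_{\Gamma_i}(x)$ are distinct modulo $N$. In particular,
$$\sum_ix^{\alpha(e_i)}Z_{\Gamma_i}(x)=0\qquad\text{whenever }x^N=1\text{ and }x\ne1.\tag{3}$$

**Step 2: The gadget polynomials.** Take a center of type $(+,+)$ and gadgets of values $k,l>0$. Since $l\equiv-k\pmod N$, equation (3) becomes
$$x^{rk}Z_{\Gamma_1}(x)+Z_{\Gamma_2}(x)=0\qquad(x^{k+l}=1,\ x\neq1).\tag{4}$$
Varying $l$ shows that the polynomials of two gadgets of value $k$ agree at infinitely many points. They are therefore equal, and we call this polynomial $Z_k$.

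Let $n_k=Z_k'(1)$. Since $Z_k(1)=k$, differentiating (2) gives
$$n_{k+l}=n_k+n_l+pk^2+(q+p')kl+q'l^2,\qquad n_1=0.$$
Symmetry in $k$ and $l$ forces $p=q'$. Computing $n_4$ from $3+1$ and from $2+2$ gives
$$17p+6(q+p')=12p+6(q+p'),$$
so $p=q'=0$. By induction, $Z_k=\sum_{j=0}^{k-1}x^{p'j+q(k-1-j)}$.

These exponents form an arithmetic progression, and taking $l=1$ shows that they are distinct modulo $k+1$. Thus $p'\ne q$. If $|p'-q|\geq2$, then the first and third exponents are congruent when $k+1=2|p'-q|$. Hence $|p'-q|=1$.

Adding $c\,b(e)$ to every $\alpha(e)$ changes $\operatorname{pos}_\alpha$ by a constant and subtracts $c$ from both $q$ and $p'$. We may therefore assume that $\{q,p'\}=\{0,1\}$, so that $Z_k=(x^k-1)/(x-1)$. Equation (4) with $k=1$ now gives $x^r=x^{-1}$ at every nontrivial root of unity, so $r=-1$. For either sign $\kappa_i$, we conclude that
$$Z_{\Gamma_i}(x)=\kappa_i\,\frac{x^{\kappa_ik_i}-1}{x-1}.\tag{5}$$

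**Step 3: An arbitrary type.** Let $\alpha_i\in\mathbb Z^d$ be the rows of the matrix for $\boldsymbol\kappa$, and let $u_i$ be the standard basis vectors. In the group ring of $\mathbb Z^d/\mathbb Z\boldsymbol\kappa$, written multiplicatively, set
$$\Theta=\sum_i\kappa_i\big(X^{\alpha_i+u_i}-X^{\alpha_i}\big).$$
By (3) and (5), the homomorphism $u_j\mapsto\kappa_jk_j$ sends $\Theta$ to zero in the group ring of $\mathbb Z/N$.

We can choose the $k_j$ so that this homomorphism is injective on any given finite set. Indeed, if $y\notin\mathbb Z\boldsymbol\kappa$, then the numbers $\kappa_jy_j$ are not all equal. Their weighted average $\sum_j\kappa_jy_jk_j/N$ is an integer only when the weights $k_j/N$ lie on one of finitely many proper hyperplanes in the simplex. It follows that $\Theta=0$.

Direct the segment between $\alpha_i$ and $\alpha_i+u_i$ so that its displacement is $\kappa_iu_i$. The equation $\Theta=0$ says that the heads and tails of these segments form the same multiset modulo $\boldsymbol\kappa$. Choose a permutation $\pi$ such that segment $\pi(i)$ starts where segment $i$ ends.

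Along any cycle of $\pi$, the sum of the vectors $\kappa_iu_i$ lies in $\mathbb Z\boldsymbol\kappa$. The cycle must therefore contain every index, so $\pi$ is a cyclic order. Modulo $\boldsymbol\kappa$ and a common translation, the $\alpha_i$ are the lower endpoints of the segments of Section 3 for this order. This proves the theorem. ∎

## 6. Extension to Non-Bipartite Graphs

### 6.1. Obstructions from Symmetry

We first explain why the signs must be part of the data, and why torsors are not enough for non-bipartite graphs.

**Lemma 6.1.** *Let $\gamma$ be a permutation of $\mathcal P(G)$ with $f>0$ fixed points.*

1. *If $\gamma$ normalizes a free transitive group action, then $\mathcal P(G)$ can be identified with the group so that $\gamma$ is an automorphism.*
2. *If $\gamma$ normalizes a Heisenberg action, then $f^2$ is the order of a subgroup of $\operatorname{coker}A$.*

*In both cases, $f$ divides $|\mathcal P(G)|$.*

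*Proof.* For the first claim, take a fixed point as the identity. The fixed points then form a subgroup.

For the second claim, write $\gamma U_\xi\gamma^{-1}=\lambda(\xi)U_{\gamma\xi}$. Conjugation by $\gamma$ has trace $f^2$. In the basis $\{U_\xi\}$, this trace is the sum of $\lambda$ over the subgroup $\{\xi:\gamma\xi=\xi\}$. Since $\lambda$ is a character of that subgroup, the sum is either zero or its order. ∎

**Example 6.2.** The cube has $9$ perfect matchings. A half-turn about the axis through two opposite faces preserves the colors and the ribbon structure, and fixes $5$ of the matchings. By Lemma 6.1, neither a torsor nor a Heisenberg action can be determined by the embedding and the colors alone.

**Example 6.3.** Orient the triangular prism by $u_i\to u_{i+1}$, $v_{i+1}\to v_i$, and $u_i\to v_i$, for $i\in\mathbb Z/3$. Then triple each edge $u_i\to u_{i+1}$.

This plane graph has $10$ perfect matchings. One consists of the edges $u_iv_i$. Each of the others differs from it along a 4-cycle with an odd number of edges in each direction, so the orientation is Pfaffian.

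Rotation preserves the orientation and the embedding. It has order $3$ and fixes exactly one matching. No group of order $10$ has an automorphism of order $3$. Thus no group acts naturally, freely, and transitively on these matchings.

### 6.2. The Heisenberg Action

**Theorem 6.4.** *Every ribbon graph $G$ with a Pfaffian orientation has a canonical Heisenberg action on $\mathbb C[\mathcal P(G)]$. For each isomorphism $\gamma$ of oriented ribbon graphs, $\gamma U_\xi\gamma^{-1}$ is a multiple of $U_{\gamma\xi}$. In particular, Conjecture 1.2 holds.*

Let $N=|\mathcal P(G)|=|\operatorname{Pf}A|$. The proof has four steps.

- **Step 1.** Construct a torus and a path of Dirac operators $H_s$ on it, for $s\in[0,1]$.
- **Step 2.** Show that $\ker H_0$ has dimension $N$ and carries a Heisenberg action.
- **Step 3.** Show that $\ker H_1$ has an orthonormal basis indexed by $\mathcal P(G)$.
- **Step 4.** Transport the action from one kernel to the other.

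We use Hodge theory and the following standard facts.

**(A)** On a complex torus, a positive line bundle whose first Chern class is the integral alternating form $A$ has an $|\operatorname{Pf}A|$-dimensional space of holomorphic sections and no higher cohomology. A nontrivial flat unitary line bundle has no cohomology [5, Chapter 3].

**(B)** Let $H$ be self-adjoint with compact resolvent, and let $Y$ be bounded and self-adjoint. Then $H+sY$ has a complete orthonormal family of eigenvectors which, along with their eigenvalues, are analytic in $s\in[0,1]$ [14, Theorem VII.3.9].

**(C)** Let $\Pi_s$ be a smooth path of orthogonal projections of finite rank. The solution of $T_s'=[\Pi_s',\Pi_s]T_s$ with $T_0=1$ is unitary and maps $\operatorname{im}\Pi_0$ onto $\operatorname{im}\Pi_s$ [14, §§II.4.2, II.6.2, VII.1.3]. We call this map *parallel transport*.

*Proof of Theorem 6.4.* **Step 1: The operators.** For each vertex $v$, take an oriented circle of length $1$ with coordinate $t_v$. Mark it with equally spaced points $p_{v,e}$, one for each edge at $v$, in the given cyclic order. Let $\mathbb T$ be the product of these circles.

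Let $\mathbb E=\mathbb C/(\mathbb Z+i\mathbb Z)$, and let $\Lambda$ be the line bundle on $\mathbb E$ with a holomorphic section $\sigma$ that vanishes simply at $0$ and nowhere else. Give $\Lambda$ the Hermitian metric with curvature $-2\pi i\,dx\wedge dy$ and $\max|\sigma|=1$. An edge $e$ directed from $u$ to $v$ defines a map
$$z_e:\mathbb T\to\mathbb E,\qquad z_e=(t_u-p_{u,e})+i(t_v-p_{v,e}).$$
Let $L_e$ and $\sigma_e$ be the pullbacks of $\Lambda$ and $\sigma$. The connection on $L=\bigotimes_eL_e$ satisfies $[\nabla_u,\nabla_v]=-2\pi iA_{uv}$.

Let $\mathsf S$ be an irreducible Hermitian module for the complex Clifford algebra with self-adjoint generators $c_v$, where $c_uc_v+c_vc_u=2\delta_{uv}$. For an invertible real skew-symmetric matrix $Y$, set
$$h(Y)=\frac i2\sum_{u,v}Y_{uv}c_uc_v .$$
An orthogonal change of generators puts $h(Y)$ in the form $\sum_j\lambda_j\,ic'_{2j-1}c'_{2j}$ with all $\lambda_j>0$. Its lowest eigenspace is therefore a line, which we call the *ground line* of $Y$. Grade $\mathsf S$ so that the $c_v$ are odd and the ground line of $A$ is even. All tensor products below are graded.

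For each edge, form the bundle
$$F_e=\underline{\mathbb C}\oplus J_e,\qquad J_e=L_e\oplus\underline{\mathbb C}'.$$
Here $\underline{\mathbb C}$ and $\underline{\mathbb C}'$ are trivial line bundles with trivial connections. The summand $\underline{\mathbb C}'$ is odd, and the other two are even. Define two odd self-adjoint endomorphisms of $F_e$:

- $q_e$ exchanges $\underline{\mathbb C}$ and $\underline{\mathbb C}'$, and vanishes on $L_e$.
- $\hat\sigma_e$ is the sum of $\sigma_e:\underline{\mathbb C}'\to L_e$ and its adjoint, and vanishes on $\underline{\mathbb C}$.

On sections of $\mathsf S\otimes\bigotimes_eF_e$, define
$$\mathcal D=\sum_vc_v(-i\nabla_v+\pi),\qquad H_s=\mathcal D+(1-s)\sum_eq_e+s\beta\sum_e\hat\sigma_e .$$
The number $\beta>0$ will be fixed in Step 3. The term $\pi$ twists the connection by the flat line bundle with holonomy $-1$ around each circle. Each $H_s$ is odd, self-adjoint, and elliptic.

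**Step 2: The kernel of $H_0$.** The $q_e$ are parallel, and they anticommute with each other and with $\mathcal D$. Thus $H_0^2=\mathcal D^2+\sum_eq_e^2$. It follows that $\ker H_0$ is the kernel of $\mathcal D$ on $\mathsf S\otimes L$.

Choose orthonormal coordinates in which the curvature of $L$ is $-2\pi i\sum_j\lambda_j\,dx_j\wedge dy_j$ with all $\lambda_j>0$. The coordinates $x_j+iy_j$ make $\mathbb T$ a complex torus on which the twisted bundle $L$ is positive. They identify $\mathcal D$ with $\sqrt2(\bar\partial+\bar\partial^*)$. By (A), $\ker H_0$ is even and has dimension $N$.

Translation by $a\in\mathbb R^V$ multiplies the holonomy of $L$ around the circle of $v$ by $e^{\pm2\pi i(Aa)_v}$. For $a=A^{-1}\xi$ with $\xi\in\mathbb Z^V$, it therefore lifts to a unitary automorphism of $L$ that preserves the connection. The lift is unique up to a phase, and the translation depends only on the class of $\xi$ in $\operatorname{coker}A$. We obtain operators $U_\xi$ that commute with $\mathcal D$, and $U_\xi U_\eta$ is a multiple of $U_{\xi+\eta}$.

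To compute commutators, trivialize $L$ on the universal cover so that $\nabla_v=\partial_v+\pi i(At)_v$. Up to a phase, $U_\xi$ sends $f(t)$ to $e^{-\pi i\,a^TAt}f(t+a)$. With $a'=A^{-1}\eta$, this gives
$$U_\xi U_\eta=e^{2\pi i\,a^TAa'}U_\eta U_\xi=e^{2\pi i\langle\xi,\eta\rangle}U_\eta U_\xi .$$
Thus $\ker H_0$ carries a Heisenberg action.

**Step 3: The kernel of $H_1$.** The operator $H_1$ preserves the orthogonal decomposition
$$\bigotimes_eF_e=\bigoplus_{X\subseteq E(G)}J_X,\qquad J_X=\bigotimes_{e\in X}J_e .$$
We compute its kernel on each $\mathsf S\otimes J_X$.

**Case 1:** Some vertex $v$ meets no edge of $X$.

Nothing in this summand depends on $t_v$. The operator $c_v(-i\partial_v+\pi)$ anticommutes with the rest of $H_1$, and its square is at least $\pi^2$. There is no kernel.

**Case 2:** Some vertex $v$ meets two edges $e,e'\in X$.

Since $p_{v,e}\ne p_{v,e'}$, the sections $\sigma_e$ and $\sigma_{e'}$ have no common zero. On this summand,
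$$H_1^2=\mathcal D^2+\beta\sum_{g\in X}(\mathcal D\hat\sigma_g+\hat\sigma_g\mathcal D)+\beta^2\sum_{g\in X}|\sigma_g|^2 .$$
The middle sum is a bounded bundle map, and the last sum is bounded below by a positive constant. There is no kernel when $\beta$ is large.

We let $\beta$ be the least positive integer for which no summand in this case has a kernel. This number is an isomorphism invariant of the oriented ribbon graph.

**Case 3:** $X$ is a perfect matching $M$.

The maps $z_e$ for $e\in M$ identify $\mathbb T$ with a product of copies of $\mathbb E$. Let $\mathbb C^2$ be the Clifford module with
$$c_x=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad c_y=\begin{pmatrix}0&-i\\i&0\end{pmatrix},$$
graded so that its first basis vector $\omega_0$ is even. Note that $ic_xc_y\omega_0=-\omega_0$.

We need to identify $\mathsf S$ with $\bigotimes_{e\in M}\mathbb C^2$ without choosing a separate phase for each $M$. Fix one unit vector $\omega$ in the ground line of $A$, and let $A_M$ be the skew-symmetric matrix of the edges of $M$. The matrix $(1-\tau)A+\tau A_M$ is invertible for all $\tau\in[0,1]$. Indeed, the nonzero terms of its Pfaffian have the same sign, and the term of $M$ is nonzero.

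Parallel transport of ground lines along this segment takes $\omega$ to an even unit vector $\omega_M$ in the ground line of $A_M$. There is a unique isomorphism of Clifford modules $\bigotimes_{e\in M}\mathbb C^2\to\mathsf S$ that sends $\bigotimes\omega_0$ to $\omega_M$. Here $c_x,c_y$ in the factor of an edge $u\to v$ correspond to $c_u,c_v$.

Under these identifications, $H_1$ is a sum of anticommuting copies, one for each $e\in M$, of the operator
$$H^{\mathbb E}=c_x(-i\nabla_x+\pi)+c_y(-i\nabla_y+\pi)+\beta(\sigma+\sigma^*)$$
on $\mathbb E$. Its kernel is the tensor product of the kernels of these copies.

Let $\Phi$ be the flat twisting bundle on $\mathbb E$. Since $\sigma$ is holomorphic, $H^{\mathbb E}$ is the sum of a differential and its adjoint. Up to nonzero scalar factors, the complex is the mapping cone of $\sigma:\Phi\to\Phi\otimes\Lambda$ on Dolbeault complexes. By (A), $\Phi$ has no cohomology, and the cohomology of $\Phi\otimes\Lambda$ is a single line of sections. Hence $\ker H^{\mathbb E}$ is an even line.

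Fix a unit vector $\psi$ in this line. The kernel in Case 3 is spanned by $\psi_M=\bigotimes_{e\in M}\psi$. Since $\psi$ is even, this vector does not depend on an ordering of $M$.

The three cases show that the $\psi_M$ form an orthonormal basis of $\ker H_1$. Changing $\omega$ or $\psi$ multiplies all of these vectors by the same phase.

**Step 4: Transport.** By Step 2, the part of $H_0$ mapping even sections to odd sections has index $N$. The index is constant in $s$, so $\dim\ker H_s\ge N$ for all $s$.

Apply (B), and let $\Pi_s$ project onto the span of the eigenvectors whose eigenvalues vanish identically in $s$. Its rank is at most $\dim\ker H_0=N$. Every other eigenvalue has finitely many zeros, so $\operatorname{im}\Pi_s=\ker H_s$ for all but countably many $s$. The rank is therefore exactly $N$. Since the kernels at both endpoints have dimension $N$, we have $\operatorname{im}\Pi_0=\ker H_0$ and $\operatorname{im}\Pi_1=\ker H_1$.

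Parallel transport, followed by $\psi_M\mapsto M$, gives a unitary map
$$\ker H_0\longrightarrow\mathbb C[\mathcal P(G)]$$
that is determined up to one overall phase. We use it to transfer the operators $U_\xi$, and the phase cancels.

Finally, an isomorphism $\gamma$ of oriented ribbon graphs identifies the marked circles, the bundles, and the sections $\sigma_e$. It also identifies the modules $\mathsf S$, uniquely up to a phase. It therefore intertwines the operators $H_s$ and the projections $\Pi_s$, and sends each $\psi_M$ to $\psi_{\gamma M}$ up to a common phase. It conjugates translation by $a$ to translation by $\gamma a$. Hence $\gamma U_\xi\gamma^{-1}$ is a multiple of $U_{\gamma\xi}$. ∎

**Remark 6.5.** The action in Theorem 6.4 is defined by a differential equation, and we do not have a closed formula for its matrix entries. We do not claim that it agrees with the combinatorial action of Corollary 4.2 when $G$ is bipartite.

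## References

[1] R. Bacher, P. de la Harpe, and T. Nagnibeda. The lattice of integral flows and the lattice of integral cuts on a finite graph. *Bull. Soc. Math. France* 125 (1997).

[2] S. Backman, M. Baker, and C. H. Yuen. Geometric bijections for regular matroids, zonotopes, and Ehrhart theory. *Forum Math. Sigma* 7 (2019).

[3] M. Baker, C. Ding, and D. Kim. The Jacobian of a regular orthogonal matroid and torsor structures on spanning quasi-trees of ribbon graphs. arXiv:2501.08796.

[4] M. Baker and Y. Wang. The Bernardi process and torsor structures on spanning trees. *Int. Math. Res. Not.* (2018).

[5] C. Birkenhake and H. Lange. *Complex Abelian Varieties*, 2nd ed. Springer, 2004.

[6] M. Chan, T. Church, and J. A. Grochow. Rotor-routing and spanning trees on planar graphs. *Int. Math. Res. Not.* (2015).

[7] C. Ding, A. McDonough, L. Tóthmérész, and C. H. Yuen. A consistent sandpile torsor algorithm for regular matroids. arXiv:2407.03999.

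[8] J. Doolittle and A. McDonough. Fragmenting any parallelepiped into a signed tiling. arXiv preprint, 2023.

[9] R. H. Fox. Free differential calculus I. *Ann. of Math.* 57 (1953).

[10] A. Ganguly and A. McDonough. Rotor-routing induces the only consistent sandpile torsor structure on plane graphs. *Forum Math. Sigma* 11 (2023).

[11] J. E. Greene and A. S. Levine. Strong Heegaard diagrams and strong L-spaces. *Algebr. Geom. Topol.* 16 (2016).

[12] A. E. Holroyd, L. Levine, K. Mészáros, Y. Peres, J. Propp, and D. B. Wilson. Chip-firing and rotor-routing on directed graphs. In *In and Out of Equilibrium 2*. Birkhäuser, 2008.

[13] P. W. Kasteleyn. Graph theory and crystal physics. In *Graph Theory and Theoretical Physics*. Academic Press, 1967.

[14] T. Kato. *Perturbation Theory for Linear Operators*, 2nd ed. Springer, 1976.

[15] R. Kenyon, J. Propp, and D. B. Wilson. Trees and matchings. *Electron. J. Combin.* 7 (2000).

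[16] G. Kuperberg. An exploration of the permanent-determinant method. *Electron. J. Combin.* 5 (1998). arXiv:math/9810091.

[17] G. Kuperberg. Kasteleyn cokernels. *Electron. J. Combin.* 9 (2002). arXiv:math/0108150.

[18] D. Mumford. *Abelian Varieties*. Oxford University Press, 1970.

[19] P. Ozsváth and Z. Szabó. Holomorphic disks and three-manifold invariants: properties and applications. *Ann. of Math.* 159 (2004).

[20] L. Taylor. Kasteleyn cokernels and perfect matchings on planar bipartite graphs. arXiv:1808.09927.

[21] L. Tóthmérész. Algorithmic aspects of rotor-routing and the notion of linear equivalence. *Discrete Appl. Math.* 236 (2018).

[22] E. Witten. Supersymmetry and Morse theory. *J. Differential Geom.* 17 (1982).
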